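# Optimal range of light self-trapping in a cloud of cold atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far an absorbing atomic cloud can hold a light beam against diffraction. In a passive medium of resonant optical depth $b_0$, a beam with transmission $T$ covers at most $\pi+\frac{\pi}{2}\sqrt{b_0\ln(1/T)}$ Rayleigh lengths, whatever its shape, power and detuning. Both constants are sharp. We then prove that self-trapping by two-level atoms reaches this order. Solitons remain stable in a lossy, nonuniform cloud and, at large $b_0$, can cover more than $\frac14\sqrt{b_0\ln(1/T)}$ Rayleigh lengths. Another choice of density profile keeps their effective area stationary.

---

In 1964, Chiao, Garmire and Townes predicted that a beam can create its own waveguide [1]. The effect was seen ten years later in hot sodium vapor [2], and its stability in lossless media is well understood [3,4]. With cold atoms, the first experiments probed the thin-lens regime [5]. Labeyrie and Bortolozzo [6] then observed self-trapping over part of an 11 mm rubidium cloud, with a transmission of 26%, and reproduced it numerically with a two-level model. They also gave a trapping criterion based on total internal reflection, noting that it omits attenuation and the variation of the density. For multilevel atoms, guiding by control beams over several Rayleigh lengths has been predicted numerically [7]. Weakly damped solitons are usually treated by formal balance equations [8], and rigorous adiabatic results are available for conservative equations [9]. To our knowledge, these works leave open how far self-trapping can extend once the absorption that accompanies the atomic dispersion is included.

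In this Letter, we show that the optimal range is of order $\sqrt{b_0\ln(1/T)}$ Rayleigh lengths. The upper bound holds for all passive atomic guides, self-induced or not, and is sharp in that class. The lower bound is proved in the model of Ref. [6], with saturable absorption and nonuniform density retained. We first describe the model and state the results, then give a qualitative picture and the proofs. All results are analytical.

We write $k=2\pi/\lambda$ and $t=z/2k$, and denote by $\Delta$ the transverse Laplacian. The paraxial field obeys

$$
iu_t+\Delta u=-k^2\chi u . \tag{1}
$$

For two-level atoms of density $\rho(z)$ and linewidth $\Gamma$, we normalize $u$ so that $s=|u|^2$ is the saturation parameter. The model of Ref. [6] is then

$$
\chi=\frac{\sigma_0\rho(z)}{k}\,\frac{i-D}{(1+D^2)(1+|u|^2)} . \tag{2}
$$

Here $D=2\delta/\Gamma$ is the reduced detuning and $\sigma_0=3g\lambda^2/2\pi$ is the resonant cross section, with degeneracy factor $g$. More generally, we call an atomic medium *passive* if

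$$
|\chi|^2\le \frac{\sigma_0\rho(z)}{k}\,\mathrm{Im}\,\chi . \tag{3}
$$

The susceptibility may otherwise depend on position and on the field in any way. Equation (2) satisfies (3). So does $\chi=i\sigma_0\rho/(kZ)$ whenever $\mathrm{Re}\,Z\ge1$, which includes a weak probe under electromagnetically induced transparency. Since (3) defines a disk containing $0$, it survives Doppler averaging and any transverse reduction of the density. It excludes gain.

Let $\|\cdot\|$ be the $L^2(\mathbb R^2)$ norm and $P=\|u\|^2$ the power. For a medium occupying $0\le z\le L$, we define

$$
b_0=\int_0^L\sigma_0\rho\,dz,\qquad T=\frac{P|_{z=L}}{P|_{z=0}},\qquad N=\int_0^L\frac{dz}{z_R(z)}=2\pi\int\frac{|u(0,t)|^2}{P}\,dt . \tag{4}
$$

The local Rayleigh length is $z_R=k\mathcal A/\pi$, where $\mathcal A=P/|u(0,t)|^2$ is the effective area. For a Gaussian profile of waist $w$, this is the usual $\pi w^2/\lambda$.

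**Theorem 1.** *Every beam of finite power in a passive atomic medium satisfies*

$$
N\le\pi+\frac{\pi}{2}\sqrt{b_0\ln(1/T)} . \tag{5}
$$

*The term $\pi$ is optimal at $b_0=0$. For each fixed $T\in(0,1)$, the supremum of $N/\sqrt{b_0\ln(1/T)}$ over beams and passive media tends to $\pi/2$ as $b_0\to\infty$.*

The bound also controls other measures of confinement. Suppose that a fraction $\beta$ of the power stays within a radius $a$ of the axis. Averaging (5) over all parallel axes in that disk shows that $\beta L/(ka^2)$ obeys the same bound.

To state the converse for two-level atoms, we use the positive, radial, decaying solutions of

$$
-\Delta Q+\frac{Q}{1+Q^2}=\mu Q,\qquad 0<\mu<1, \tag{6}
$$

and set

$$
M=\|Q_\mu\|^2,\qquad s_0=Q_\mu(0)^2,\qquad h=\frac1M\int\frac{Q_\mu^2}{1+Q_\mu^2} .
$$

As $\mu$ increases, $s_0$ decreases from $\infty$ to $0$, and $M$ decreases from $\infty$ to the Townes power $M_c\approx11.7$ (Lemma 3).

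Let $\epsilon=1/D>0$ and $\tau=\epsilon t$, and describe the cloud by $c(\tau)=k\sigma_0\rho D/(1+D^2)$. Equations (1) and (2) become

$$
iu_t+\Delta u=c(\tau)(1-i\epsilon)\frac{u}{1+|u|^2} . \tag{7}
$$

We compare $u$ with the local soliton $\phi=Q_{\mu(\tau)}(\sqrt{c(\tau)}\,r)$, whose power $\mathcal P$ and parameter $\mu$ are fixed by

$$
M(\mu)=c\,\mathcal P,\qquad \frac{d\mathcal P}{d\tau}=-2c\,h(\mu)\,\mathcal P . \tag{8}
$$

**Theorem 2.** *Let $c$ be smooth and positive on $[0,\tau_1]$, and suppose that the solution of (8) satisfies $c\mathcal P>M_c$ there. There are constants $C,\epsilon_0>0$ with the following property. If $e_0=\|u-\phi\|_{H^1}$ at the entrance satisfies $\epsilon+e_0\le\epsilon_0$, then*

$$
\inf_{\theta,X}\|u(\cdot+X,t)-e^{i\theta}\phi\|_{H^1}\le C(\epsilon+e_0),\qquad 0\le t\le\tau_1/\epsilon . \tag{9}
$$

*If the input is radial and $e_0=O(\epsilon)$, then $T=\mathcal P(\tau_1)/\mathcal P(0)+O(\epsilon)$ and*

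$$
N=\frac{2\pi}{\epsilon}\int_0^{\tau_1}\frac{c\,s_0}{M}\,d\tau+O(1),\qquad b_0=2(1+\epsilon^{-2})\int_0^{\tau_1}c\,d\tau . \tag{10}
$$

The condition $c\mathcal P>M_c$ is a trapping criterion that includes both effects omitted from the criterion of Ref. [6]. The total loss need not be small. By (10), every profile meeting this condition, including the central part of a Gaussian cloud, gives $N\propto\sqrt{b_0}$ as $\epsilon\to0$.

**Corollary.** *Fix $T\in(0,1)$. For all sufficiently large $b_0$, some two-level cloud of optical depth $b_0$ carries a beam that is self-trapped in the sense of (9), has transmission at least $T$, and satisfies*

$$
N>\tfrac14\sqrt{b_0\ln(1/T)} . \tag{11}
$$

*Alternatively, the density can be chosen so that the effective area of $\phi$ is exactly constant, with $N\ge C_T\sqrt{b_0}$ for some $C_T>0$.*

A heuristic picture explains the square root. At $s\sim1$, the cloud supplies a phase of order $b_0/D$ and a loss $\ln(1/T)$ of order $b_0/D^2$. Each Rayleigh length uses about one radian, and eliminating $D$ gives the scaling. A similar trade-off between phase and scattering limits the dispersive detection of atoms [10], and constraints like (3) underlie bounds on optical response [11]. This picture does not exclude a gain from strong saturation, induced transparency or beam shaping. Theorem 1 does.

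Its proof rests on an estimate for the axial intensity. We use a positive-commutator argument in the manner of Kato [12]. The monotone quantity is the sign of the arrival time, studied in quantum mechanics as an arrow-of-time observable [13].

**Lemma 1.** *If $iv_t+\Delta v=f$ on an interval, with $v\in C_tL^2$ and $f\in L^1_tL^2$, then*

$$
2\int|v(0,t)|^2dt\le\sup_t\|v\|^2+\int\|v\|\,\|f\|\,dt . \tag{12}
$$

*Proof.* Let $\tilde v(E)$ be the angular average of the unitary Fourier transform of $v$ at squared wavenumber $E$. Free propagation of $v$ produces the axial amplitude

$$
Y_v(\sigma)=(e^{i\sigma\Delta}v)(0)=\frac12\int_0^\infty e^{-i\sigma E}\,\tilde v(E)\,dE .
$$

Plancherel's theorem gives

$$
\int_{\mathbb R}|Y_v|^2d\sigma=\frac\pi2\int_0^\infty|\tilde v|^2dE\le\frac12\|v\|^2, \tag{13}
$$

with equality for radial $v$. Set $\Phi=\int\mathrm{sgn}(\sigma)|Y_v|^2d\sigma$, so that $|\Phi|\le\|v\|^2/2$. For smooth solutions we have $\partial_tY_v=\partial_\sigma Y_v-iY_f$, and hence

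$$
\dot\Phi=-2|v(0,t)|^2+2\,\mathrm{Im}\int\mathrm{sgn}(\sigma)\,\overline{Y_v}\,Y_f\,d\sigma .
$$

By (13), the last term is at most $\|v\|\|f\|$. Integration gives (12). By (13) and Duhamel's formula, $v(0,\cdot)\in L^2_t$ depends continuously on the input in $L^2$ and on $f$ in $L^1_tL^2$. This defines the axial trace, and proves (12), in general. ∎

*Proof of Theorem 1.* Let $f=-k^2\chi u$. Since $\dot P=-2k^2\int\mathrm{Im}\chi\,|u|^2$, condition (3) gives

$$
\|f\|^2\le\tfrac12k\sigma_0\rho\,(-\dot P).
$$

The unit vector $v=u/\sqrt P$ satisfies

$$
iv_t+\Delta v=P^{-1/2}\Big(f-iv\,\mathrm{Im}\!\int\bar vf\Big).
$$

The bracket is $f$ minus its real-orthogonal projection on $iv$, so its norm is at most $\|f\|$. Lemma 1 and the Cauchy–Schwarz inequality yield

$$
N\le\pi+\pi\Big(\int\tfrac12k\sigma_0\rho\,dt\Big)^{1/2}\Big(\int\frac{-\dot P}{P}\,dt\Big)^{1/2}.
$$

The two integrals equal $b_0/4$ and $\ln(1/T)$, which proves (5). By (13), a radial beam in vacuum accumulates $N=\pi$ over the whole axis. The additive term is therefore optimal.

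To show that $\pi/2$ is optimal, consider real radial functions $\varphi\in H^2$ and the ratio

$$
J=\frac{\pi\varphi(0)^2}{\|\varphi\|\,\|(\Delta+E_0)\varphi\|}.
$$

Take $\tilde\varphi=[1+(E-E_0)^2]^{-1}$. As $E_0\to\infty$, we have $\varphi(0)\to\pi/2$, while $\|\varphi\|^2$ and $\|(\Delta+E_0)\varphi\|^2$ both tend to $\pi^2/2$. Thus $J\to\pi/2$.

Fix a large $E_0$. Since $J$ is continuous in $H^2$, the following three modifications change it arbitrarily little.

1. Approximate $\varphi$ by a smooth, compactly supported radial function.
2. Add a small nonzero multiple of $e^{-\sqrt{1+r^2}}$. By Sard's theorem, it can be chosen so that the zeros $r_j>0$ are simple, and hence finite in number.
3. At each zero, subtract $\frac12\Delta\varphi(r_j)(r-r_j)^2B((r-r_j)/a)$, where $B$ is a smooth bump with $B(0)=1$. This term has $H^2$ norm $O(\sqrt a)$, creates no new zero for small $a$, and makes $\Delta\varphi(r_j)=0$.

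Now $V=E_0+\Delta\varphi/\varphi$ is real and bounded, and it tends to $E_0+1$ at infinity. Hence $E_0$ is an isolated simple eigenvalue of $-\Delta+V$ on radial functions. Choose the medium

$$
-k^2\chi=\frac{V}{1+i\nu V},\qquad \sigma_0\rho=\frac1{k\nu},\qquad \nu>0 .
$$

It satisfies (3) with equality. Physically, it consists of weakly excited two-level atoms with the position-dependent detuning $D=1/(\nu V)$.

First-order perturbation theory for an isolated simple eigenvalue gives an exact mode $\varphi+O(\nu)$ in $H^2$, with eigenvalue

$$
E_0-i\nu\frac{\|V\varphi\|^2}{\|\varphi\|^2}+O(\nu^2).
$$

Over $0\le t\le t_1$ we have $b_0=2t_1/\nu$ and, up to factors $1+O(\nu)$,

$$
\ln\frac1T=2\nu t_1\frac{\|V\varphi\|^2}{\|\varphi\|^2},\qquad N=2\pi t_1\frac{\varphi(0)^2}{\|\varphi\|^2}.
$$

Choose $t_1$ to give the prescribed $T$ and let $\nu\to0$. Then $b_0$ tends continuously to infinity. Since $V\varphi=(\Delta+E_0)\varphi$, the ratio $N/\sqrt{b_0\ln(1/T)}$ tends to $J$. ∎

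We turn to self-trapping, starting with known facts about (6). A positive, radially decreasing, exponentially decaying solution exists for each $\mu\in(0,1)$ [14]. We also use McLeod's theorem [15] (see Theorem 1 of Ref. [16] and the comments after it). It concerns $\Delta Q+\gamma(Q)=0$ under two hypotheses:

- $\gamma(0)=\gamma(a)=0$ and $\gamma'(0)<0<\gamma'(a)$, with $\gamma<0$ on $(0,a)$ and $\gamma>0$ beyond $a$.
- For each $\kappa>1$, $x\gamma'-\kappa\gamma$ has exactly one positive zero, and this zero exceeds $a$.

The positive radial decaying solution is then unique and nondegenerate. In our case $\gamma=(\mu-m)x$ with $m=1/(1+x^2)$. The ratio

$$
\frac{x\gamma'}{\gamma}=1+\frac{2m(1-m)}{\mu-m}
$$

is below $1$ for $x<a$ and decreases from $\infty$ to $1$ for $x>a$, so the theorem applies. From now on $m=1/(1+Q^2)$. Nondegeneracy means that

$$
L_-=-\Delta+m-\mu\ge0,\qquad L_+=L_--2m(1-m)
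$$

have kernels spanned by $Q$ and by the components of $\nabla Q$, respectively. The implicit function theorem makes $Q_\mu$ smooth in $\mu$.

The substitution $Q=\sqrt{1-\mu}\,U(\sqrt{1-\mu}\,r)$ gives

$$
-\Delta U+U=\frac{U^3}{1+(1-\mu)U^2}.
$$

At $\mu=1$ this is solved by the Townes profile, which is nondegenerate and whose operator $L_+$ has one negative eigenvalue [4,17]. The implicit function theorem and uniqueness show that $s_0\to0$ and $M\to M_c$ as $\mu\to1$. By continuity and nondegeneracy, $L_+$ has exactly one negative eigenvalue for every $\mu$.

**Lemma 2.** *Both $s_0$ and $M$ tend to infinity as $\mu\to0$. When $s_0=10$, one has $M<75\pi$ and $hM<20\pi$.*

*Proof.* Put $s=Q^2$, $q=-Q'/Q$ and $p=q/r$. The function $p$ is positive, continuous and bounded. Regard it as a function of $s$, and let $\bar p(s)=s^{-1}\int_0^sp$. Since $ds=-ps\,d(r^2)$,

$$
M=\pi\int_0^{s_0}\frac{ds}{p},\qquad hM=\pi\int_0^{s_0}\frac{ds}{(1+s)p}. \tag{14}
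$$

Equation (6) gives $[Q'^2+\mu s-\ln(1+s)]'=-2Q'^2/r=ps'$. Integrating from infinity, and then setting $r=0$, we obtain

$$
q^2=\frac{\ln(1+s)}{s}-\mu+\bar p(s),\qquad \mu=\frac{\ln(1+s_0)}{s_0}+\bar p(s_0). \tag{15}
$$

Equation (6) also gives $(rq)'=r(q^2+\mu-m)$. With $G(s)=\ln(1+s)-s/(1+s)$, this becomes

$$
p(r)=\frac1{r^2}\int_0^r\Big(\frac{G}{s}+\bar p\Big)r'\,dr' . \tag{16}
$$

The only interior maximum of $G-2s/9$ is at $s=2$, where its value is $\ln3-10/9<0$. Thus $G\le2s/9$. Taking the supremum in (16) gives $p\le2/9$. By (15), $s_0\to\infty$ as $\mu\to0$, and (14) gives $M\ge9\pi s_0/2$.

Now let $s_0=10$ and $\alpha=\min_{1\le s\le10}p$. For $s\le1$, Eq. (15) gives

$$
q^2\ge\ln2-\tfrac1{10}\ln11-\tfrac29>0.48^2 .
$$

The radius at which $s=1$ is at most $\sqrt{(\ln10)/\alpha}$. Using $dr=-ds/(2qs)$, we find

$$
\frac1p=\frac rq\le\frac1{0.48}\left(\sqrt{\frac{\ln10}{\alpha}}+\frac{\ln(1/s)}{0.96}\right),\qquad s\le1. \tag{17}
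$$

Suppose that $\alpha\le0.14$. Jensen's inequality and (17) give

$$
\frac{\bar p(1)}{\alpha}\ge\frac{0.48}{\sqrt{\alpha\ln10}+\alpha/0.96}>\frac23 .
$$

Hence $\bar p(s)\ge\alpha[1-1/(3s)]$ on $[1,10]$. On that interval $G$ is concave, with $G(1)>0.193$ and $G(10)>1.488$, so $G>0.14\,(s+1/3)$. It follows that $G/s+\bar p>2\alpha$ there. Equation (16) then gives $p>\alpha$ on all of $[1,10]$, a contradiction.

Therefore $p>0.14$ on $[1,10]$, and $1/p\le8.45+2.18\ln(1/s)$ on $(0,1]$. Substituting in (14),

$$
\frac M\pi\le\frac9{0.14}+8.45+2.18<75,\qquad
\frac{hM}\pi\le\frac{\ln5.5}{0.14}+8.45\ln2+2.18\,\frac{\pi^2}{12}<20 .\qquad ∎
$$

The next lemma contains the classical Vakhitov–Kolokolov slope condition [3]. We include a proof so that nothing rests on a numerically computed curve.

**Lemma 3.** *For $0<\mu<1$, one has $ds_0/d\mu<0$ and $dM/d\mu<0$.*

*Proof.* Let $v=\partial_\mu Q$ and $\xi=-rQ'$. Then

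$$
L_+v=Q,\qquad L_+\xi=2(m-\mu)Q,\qquad L_+Q=-2m(1-m)Q. \tag{18}
$$

Let $\zeta$ be the decaying radial Green's function of $L_+$ with its pole at the origin. By Sturm's oscillation theorem it has exactly one zero $r_1$, and it is positive for $r<r_1$. Green's identity gives

$$
2\int_{r>r_1}\zeta\,(m-\mu)Q=-2\pi r_1\,\xi(r_1)\,\zeta'(r_1)>0 .
$$

Since $m$ increases with $r$, this forces $m(r_1)<\mu$. Also $\int\zeta L_+\xi=\xi(0)=0$, so

$$
[\mu-m(r_1)]\int\zeta Q=\int\zeta\,[m-m(r_1)]\,Q<0 .
$$

Thus $v(0)=\int\zeta Q<0$, which proves the first claim.

Restrict $v$ to a component $\Omega$ of $\{v<0\}$. The quadratic form of $L_+$ on this restriction equals $\int_\Omega vQ<0$. As $L_+$ has one negative eigenvalue, there is only one component, and it contains the origin.

Suppose that $dM/d\mu=2\int vQ$ vanishes. That component is then a disk of finite radius $r_2$. From (18) and $\int Q(\xi-Q)=0$, we get

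$$
\int vQ(1-m)^2=(1-\mu)\int vQ=0 .
$$

But $vQ\,[(1-m)^2-(1-m(r_2))^2]$ is nonpositive and not identically zero, a contradiction. So $dM/d\mu$ never vanishes, and Lemma 2 fixes its sign. ∎

A direct energy estimate would lose control of the beam over the distance $t\sim1/\epsilon$, because the perturbation drives the error at first order. We remove this term by correcting Weinstein's Lyapunov functional [4].

*Proof of Theorem 2.* Let $(f_1,f_2)=\mathrm{Re}\int\bar f_1f_2$ and $n(u)=u/(1+|u|^2)$. All derivatives of $n$ are bounded, so $H^1$ solutions of (7) are global. The identities below are justified by approximation with $H^2$ inputs. Define

$$
S(u)=\int\big[|\nabla u|^2+c\ln(1+|u|^2)-c\mu|u|^2\big],\qquad F(u)=-\Delta u+c\,n(u)-c\mu u .
$$

The gradient of $S$ is $2F$, and $F(\phi)=0$. After multiplying $u$ by $\exp(i\int c\mu\,dt)$, Eq. (7) reads

$$
u_t=-iF(u)-\epsilon c\,n(u).
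$$

While $u$ is close to the orbit of $\phi$, the implicit function theorem gives a decomposition

$$
u(\cdot+X,t)=e^{i\theta}(\phi+\eta),\qquad(\eta,i\phi)=(\eta,\partial_j\phi)=0\quad(j=1,2).
$$

Put $e=\|\eta\|_{H^1}$ and $R=\phi_\tau+c\,n(\phi)$. The function $R$ is real, and the balance law (8) says precisely that $(R,\phi)=0$. The error satisfies

$$
\eta_t=-iF(\phi+\eta)-\epsilon R-\epsilon c\,[n(\phi+\eta)-n(\phi)]+(\dot X\cdot\nabla-i\dot\theta)(\phi+\eta). \tag{19}
$$

Differentiating the orthogonality conditions gives $|\dot\theta|+|\dot X|=O(e+\epsilon)$. All constants are uniform on $[0,\tau_1]$, since $\mu$ stays in a compact subset of $(0,1)$.

Let $\mathcal L=F'(\phi)$. Up to scaling, it acts as $L_+$ on real parts and $L_-$ on imaginary parts. Because $n'$, $n''$ and $\nabla\phi$ are bounded,

$$
\|F(\phi+\eta)\|_{H^{-1}}+\|n(\phi+\eta)-n(\phi)\|_{H^1}=O(e),\qquad \|F(\phi+\eta)-\mathcal L\eta\|=O(e^2).
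$$

Write $S_\tau$ and $F_\tau$ for derivatives with respect to the coefficients only. Differentiating $F(\phi)=0$ gives $F_\tau(\phi)=-\mathcal L\phi_\tau$. Therefore

$$
\begin{aligned}
\frac d{dt}[S(u)-S(\phi)]&=\epsilon[S_\tau(u)-S_\tau(\phi)]-2\epsilon c\,(F(u),n(u))\\
&=-2\epsilon(\mathcal L\eta,R)+O(\epsilon e^2).
\end{aligned}\tag{20}
$$

Next, pair (19) with $iR$. The terms in $R$, $\nabla\phi$ and $i\phi$ vanish, since $R$ is real and orthogonal to $\phi$. This leaves

$$
\frac d{dt}(\eta,iR)=-(\mathcal L\eta,R)+O(e^2+\epsilon e). \tag{21}
$$

Finally, the power mismatch $\Pi=P-\mathcal P=2(\phi,\eta)+\|\eta\|^2$ obeys

$$
\dot\Pi=-2\epsilon c\,[(n(u),u)-(n(\phi),\phi)]=O(\epsilon e). \tag{22}
$$

We now set

$$
W=S(u)-S(\phi)-2\epsilon(\eta,iR)+K(\Pi^2+\epsilon^2).
$$

The linear terms in (20) and (21) cancel, so $|\dot W|\le C\epsilon(e^2+\epsilon^2)$.

Weinstein's coercivity lemma [4] requires the spectral properties of $L_\pm$ stated above, together with $(L_+^{-1}Q,Q)<0$. The latter quantity is $\frac12dM/d\mu$, which is negative by Lemma 3. Under our orthogonality conditions, the lemma gives

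$$
(\mathcal L\eta,\eta)\ge a_1e^2-a_2(\phi,\eta)^2,\qquad a_1>0 .
$$

Moreover, $S(u)-S(\phi)=(\mathcal L\eta,\eta)+O(e^3)$. For a large fixed $K$ and small $e$, the functional $W$ is therefore bounded above and below by positive multiples of $e^2+\epsilon^2$.

Hence $\dot W\le C\epsilon W$, and $W(t)\le W(0)\exp(C\tau_1)$ for $t\le\tau_1/\epsilon$. For small $\epsilon_0$, this keeps $e$ inside the range where the decomposition and the estimates hold. A continuity argument proves (9).

For a radial input, $X=0$. If $e_0=O(\epsilon)$, then $P=\mathcal P+O(\epsilon)$, which gives $T$. Equation (19) shows that $\|i\eta_t+\Delta\eta\|=O(\epsilon)$. Lemma 1 then gives

$$
\int_0^{\tau_1/\epsilon}|\eta(0,t)|^2dt=O(\epsilon),\qquad\text{and so}\qquad\int_0^{\tau_1/\epsilon}|\eta(0,t)|\,dt=O(1).
$$

Since $\phi(0)^2/\mathcal P=cs_0/M$, the formula for $N$ follows from (4). The formula for $b_0$ follows from the definition of $c$. ∎

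*Proof of the Corollary.* Keep $\mu$ fixed at the value for which $s_0=10$, and take

$$
c(\tau)=\frac{c(0)}{1-2h\,c(0)\,\tau},\qquad\mathcal P=\frac Mc .
$$

This solves (8): the density rises so as to offset the loss of power. Stop when $\mathcal P/\mathcal P(0)=T'$, with $T<T'<1$. Then $\ln(1/T')=2h\int c\,d\tau$. As $\epsilon\to0$, Eq. (10) and Lemma 2 give

$$
\frac{N}{\sqrt{b_0\ln(1/T')}}\longrightarrow\frac{\pi s_0}{M\sqrt h}>\frac{10}{\sqrt{75\cdot20}}>0.258 .
$$

Taking $T'$ close enough to $T$ proves (11). The actual transmission exceeds $T$ for small $\epsilon$.

For a constant effective area $\mathcal A$, determine $\mu$ from $s_0(\mu)=\mathcal P/\mathcal A$, which is possible for every $\mathcal P>0$. Solve $d\mathcal P/d\tau=-2hM$ and set $c=M/\mathcal P$. The right-hand side is smooth and negative, so $\mathcal P$ reaches $T'\mathcal P(0)$ at a finite $\tau_1$. Equations (8) hold, $\phi$ has area $\mathcal A$ throughout, and (10) gives $N\ge C_T\sqrt{b_0}$. ∎

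Theorem 1 applies directly at experimental parameters. For Ref. [6], take $g=7/15$, $\lambda=780$ nm, a Gaussian density of FWHM 11 mm, and the peak value $1.1\times10^{11}$ cm$^{-3}$ used in its simulations. Then $b_0\approx175$, and no beam with $T=0.26$ can exceed $N=28$. Guiding over 100 Rayleigh lengths with half the power transmitted requires $b_0>5\times10^3$ in any passive scheme.

Theorem 2 is asymptotic, and we have not evaluated its threshold $\epsilon_0$. Like the propagation model of Ref. [6], it neglects atomic motion, optical pumping and the reabsorption of fluorescence.

In conclusion, two-level atoms can stably self-trap light over arbitrarily many Rayleigh lengths at any prescribed transmission $T<1$. The optical depth required is of order $N^2/\ln(1/T)$. Among all passive atomic guides, the maximal range is asymptotically $\frac\pi2\sqrt{b_0\ln(1/T)}$, and a single self-trapped beam comes within a factor $2\pi$ of it. The exact constant for Eq. (2) alone, which lies between $1/4$ and $\pi/2$, remains open.
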